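# Distributed synthesis with one-way signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fair synthesis problem of Chatain, Gastin and Sznajder. Asynchronous processes send signals along the edges of a directed graph, and the specification may neither mention nor forbid this communication. The problem is known to be decidable for strongly connected graphs, and it was left open how far this extends. We show that it is undecidable in general, already for three processes without inputs. More precisely, it is undecidable for every graph with a fork. It is decidable, with finite-state strategies, for disjoint unions of pipelines of strongly connected components. This gives an exact classification for a class of graphs that contains all oriented forests and all transitively reduced acyclic graphs. We also exhibit an undecidable graph with four processes and no fork.

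## 1. Introduction

A distributed program must be correct under every schedule, so it is tempting to derive such programs automatically from their specifications. The main obstacle is undecidability. In the synchronous model of Pnueli and Rosner [PR90], it appears as soon as two processes have incomparable information [FS05]. With asynchronous shared variables, it appears as soon as two processes have to be synthesized [SF06]. These proofs use specifications that one would rarely write: they restrict what processes may tell each other, or they refer to the interleaving chosen by the scheduler.

Chatain, Gastin and Sznajder [CGS09, GS13] proposed a model that rules out such specifications. Processes send signals of their own choice along the edges of a graph. A specification sees only the causal order on inputs and outputs, and more order never hurts. They proved that synthesis is decidable when the graph is strongly connected. They expected decidability for many more architectures [CGS09], and presented the model as a possible route to a decidable theory of distributed synthesis [GS13]. To our knowledge the question has remained open, with no undecidable architecture and no decision procedure beyond strongly connected graphs.

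In this work we show that the model is undecidable, and we also give new decidable architectures. The method comes from the study of lock-sharing systems by Gimbert, Mascle, Muscholl and Walukiewicz [GMMW25]. A lock orders the events of two processes without telling either of them anything. A signal has the same effect on its sender: the past of the receiver now precedes the future of the sender, who has learned nothing.

Two arguments of [GMMW25] deal with such order without information. The first applies when the effect of a run on the rest of the system is captured by one of finitely many *patterns*. A strategy is then summarized by its set of patterns, called its *behavior*. One guesses the behaviors, checks each of them by a separate game, and checks that they are compatible. The second applies when the order lets one compare the answers of two processes that know nothing of each other. They can then be forced to agree on a tiling.

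We carry both arguments over to signals. For the lower bounds, the difficulty is that a process may always wait or send more signals, and the specification cannot object. We use fairness to find long stretches in which a process cannot refuse to answer. For the upper bound, the difficulty is that signals are finite while the information to be passed on is unbounded. We go through an intermediate game whose solutions need only finite summaries.

Our results are:

- Undecidability for every graph with a fork. One kind of fork needs only three processes, no inputs, and the temporal logic AlocTL designed for this model.
- Decidability, with finite-state strategies, for disjoint unions of pipelines of strongly connected components.
- An exact classification of the graphs that have no shortcuts and one entry per component.
- An undecidable graph without forks.

**Related work.** The closest work is [CGS09, GS13]. We borrow from it the use of a token inside a strongly connected component, and the postponement of inputs until the token arrives. Here a component cannot be collapsed to a single process, as it is there, because the specification sees how its events are ordered with those of other components.

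In the synchronous model, pipelines are solved by eliminating processes one at a time with tree automata [PR90, KV01]. Lemma 3.6 is a variant of this argument. Information forks characterize the undecidable synchronous architectures [FS05]. Theorem 2.9 shows that forks do not suffice for such a characterization here.

With causal memory, both partners of a synchronization learn each other's past. Synthesis is then decidable on trees and tree-like architectures [MW14, LMP26], and undecidable in general [Gim22]. In Gimbert's proof the scheduler chooses coordinates that overlapping views must color consistently, and Section 5 reuses this idea. Uncertainty about communication is also the source of undecidability for synchronous lossy links [BBF+26]. None of these lower bounds applies directly to our model, where the controllers decide when and what to communicate.

**Outline of the article.** Section 2 defines the problem and states the results. Section 3 gives the algorithm for pipelines. Section 4 treats forks, and Section 5 the undecidable graph without forks.

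## 2. Preliminaries

A *communication graph* $G=(\mathit{Proc},E)$ is a finite directed graph without loops. Its strongly connected components are called *components*. An *architecture* over $G$ gives each process finite sets of *inputs* and *outputs*, all pairwise disjoint. These letters are *external*.

A *strategy* $f$ first chooses, for each edge $(p,q)$, a finite set of *signals* from $p$ to $q$. The *actions* of $p$ are its outputs and the signals it can send. A letter *involves* $p$ if it is an action of $p$, an input of $p$, or a signal to $p$. We write $w|_p$ for the subword of $w$ formed by these letters.

The strategy then gives each $p$ a partial function $f_p$ from such subwords to actions of $p$. We say that $p$ *proposes* $f_p(u|_p)$ after $u$. The strategy is *finite-state* if every $f_p$ is computed by a finite automaton. A *run* is a finite or infinite word in which every action is proposed by its process after the preceding prefix. Inputs may thus occur at any time, and signals cannot be refused.

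A run is *fair for $p$* if $p$ acts infinitely often, or if every prefix extends to a prefix after which $p$ proposes nothing. It is *fair* if it is fair for all processes.

The occurrences of letters in a word are its *events*. The *causal order* $<$ is generated by the pairs $(x,y)$ such that $x$ occurs before $y$ and some process is involved in both. The *observation* $\mathrm{obs}(w)$ is the restriction of this labeled order to external events. More generally, an *execution* is a partial order labeled by external letters, in which every event has a finite past and the events of each process form a chain.

**Definition 2.1** (Acceptable specification). An execution $t'$ *dominates* $t$ if both have the same labeled events and the same order on each process, and $x<y$ in $t$ implies $x<y$ in $t'$ whenever $y$ is an output. A set of executions is *acceptable* if it contains every execution that dominates one of its members.

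This combines the two closure properties of [CGS09, GS13]: one may extend the order, and one may forget that an input came after events of other processes.

Specifications are given as sentences of monadic second-order logic (MSO) over executions. A sentence is *positive* if it is built, using conjunction, disjunction and quantifiers, from properties of single processes and atoms $x<y$ where $y$ is an output. Positive sentences are acceptable. All our lower bounds use positive sentences.

**Definition 2.2** (Fair synthesis problem). A strategy is *winning* for $\varphi$ if the observation of each of its fair runs satisfies $\varphi$. The *fair synthesis problem for $G$* asks, given an architecture over $G$ and an acceptable sentence $\varphi$, whether there is a winning strategy.

**Example 2.3.** Take the graph $p\to q$, and require that every input of $q$ is causally followed by an output of $p$. Although $p$ never hears from $q$, it wins by alternating signals and outputs forever. Each input of $q$ precedes the next signal, and hence the output that follows this signal.

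**Remark 2.4.** In [GS13] the actions of a process may be divided into several fairness classes. We use one class per process. Theorem 2.6 holds for every choice of classes (Remark 4.4).

Two processes are *unrelated* if neither is reachable from the other.

**Definition 2.5** (Forks). A graph has a *split* if some component has edges to two unrelated processes. It has a *join* if two unrelated processes have edges to the same process. A *fork* is a split or a join.

**Theorem 2.6.** *The fair synthesis problem is undecidable for every graph with a fork. For a split, this holds even without inputs and for specifications in AlocTL.*

In particular, $p\leftarrow z\to q$ and $p\to z\leftarrow q$ are undecidable.

A graph is a *pipeline* if its components can be listed as $C_1,\dots,C_m$ so that two conditions hold. Every edge between components goes from some $C_i$ to $C_{i+1}$. For each $i<m$ there is such an edge, and all of them end in the same process $e_{i+1}$, the *entry* of $C_{i+1}$. Strongly connected graphs are the case $m=1$.

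**Theorem 2.7.** *The fair synthesis problem is decidable for disjoint unions of pipelines. If a winning strategy exists, then a finite-state one can be computed.*

This covers all graphs with at most two processes, so three processes are needed for undecidability.

Call a graph *reduced* if all edges entering a component from outside have the same target, and no edge from a component $X$ to another component $Y$ is a shortcut for a path from $X$ to $Y$ through a third component. Oriented forests and transitively reduced acyclic graphs are reduced.

**Corollary 2.8.** *For a reduced graph, the fair synthesis problem is decidable if and only if the graph has no fork.*

*Proof.* If a component has edges to two other components, these are mutually unreachable, so there is a split. If it has edges from two other components, these are mutually unreachable and the edges have the same target, so there is a join. Hence a reduced graph without forks is a disjoint union of pipelines. Apply Theorems 2.6 and 2.7. ∎

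The criterion does not extend to all graphs.

**Theorem 2.9.** *The fair synthesis problem is undecidable for the transitive tournament on four processes, which has no fork.*

We end with some terminology for building runs. Giving a *turn* to $p$ means appending the action that $p$ proposes, if there is one. A run in which $p$ gets turns arbitrarily late is fair for $p$.

A set $U$ of processes is *closed* if no edge enters it from outside. A *fair $U$-run* is a run that consists of inputs and actions of $U$ and is fair for all processes of $U$. If $U$ is closed, such a run can be *completed* to a fair run by giving turns to all other processes again and again. The inserted letters do not involve $U$.

## 3. Pipelines

The proof of Theorem 2.7 has three steps. We first introduce *plans*, in which each component acts as one player and signals have no content. We then show that strategies and plans simulate each other up to domination. Finally, we summarize the plan of each pipeline by its behavior, which allows us to treat the pipelines separately.

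### 3.1. Plans

Fix a pipeline $C_1,\dots,C_m$, and choose $e_1\in C_1$ arbitrarily. We refer to $C_i$ as *level $i$*.

Let $\Delta_i$ consist of the external letters of $C_i$ and one letter $(p,q)$ for each edge with $p\in C_i$. The letter $(p,q)$ is an action of $p$ and involves $p$ and $q$. It is a *pass* if $q\in C_i$, and a *push* otherwise. Put $\Delta_{\le i}=\Delta_1\cup\dots\cup\Delta_i$ and $\Delta=\Delta_{\le m}$. Observations of words over $\Delta$ are defined as before.

Each level has a token. Its *holder* $h_i(u)$ after a word $u$ is the target of the last pass of level $i$, or $e_i$ if there is none.

**Definition 3.1** (Plans and plays). A *plan* is a tuple of functions $g_i:\Delta_{\le i}^*\to\Delta_i\cup\{\bot\}$ such that $g_i(u)$ is $\bot$ or an action of $h_i(u)$. It is *regular* if these functions are computed by finite automata.

For $u\in\Delta^*$, let $v$ be the longest prefix of $u$ whose last letter involves $h_i(u)$, or the empty word if there is none. After $u$, level $i$ *proposes* the value of $g_i$ on the projection of $v$ to $\Delta_{\le i}$. The value $\bot$ means that it proposes nothing.

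A *play* is a finite or infinite word in which every input belongs to the current holder of its level, and every action is the current proposal of its level. Fair plays are defined like fair runs, with levels in place of processes.

A plan is *live* if all its fair plays satisfy:

- **(L1)** for every process, every prefix extends to a prefix after which this process is a holder;
- **(L2)** every level $i<m$ makes infinitely many pushes.

The proposals of the first $i$ levels do not depend on later levels. So a fair play of the first $i$ levels can be completed to a fair play, just as for closed sets.

### 3.2. From strategies to plans and back

**Lemma 3.2.** *For every strategy $f$ there is a live plan such that the observation of each of its fair plays dominates the observation of some fair run of $f$.*

*Proof.* Level $i$ visits its processes in a fixed cyclic order, starting with $e_i$. Between two visits it makes a *tour*. This is a fixed nonempty sequence of passes and pushes that takes the token from its current holder to the next process to be visited, and that contains a push if $i<m$. Tours exist by strong connectivity, except when $i=m$ and $|C_m|=1$. In this exceptional case we omit them.

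During a visit to $p$, the plan simulates $f_p$. If $f_p$ proposes an action, the plan proposes that action, dropping its content if it is a signal. If $f_p$ proposes nothing, the plan proposes the first letter of the tour, or $\bot$ in the exceptional case. The visit ends when the level acts.

The simulated run $\hat w$ of a play $w$ is obtained by erasing the tours and restoring the contents of the remaining signals. By induction on the length of $w$, the simulated history of a process of level $i$ is determined by the projection of $w$ to $\Delta_{\le i}$. This history changes only at letters involving the process. So the description defines a plan, with value $\bot$ on words that are not plays, and $\hat w$ is a run of $f$.

Let $w$ be fair. A non-exceptional level always proposes something, so it completes infinitely many visits and tours. This gives (L1) and (L2). Each visit to $p$ ends either with an action of $f_p$ or at a moment when $f_p$ proposes nothing. Hence $\hat w$ is fair for $p$. For the exceptional level, (L1) is trivial, and fairness of the level is fairness for its only process.

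Erasing signals can only remove order, so $\mathrm{obs}(w)$ dominates $\mathrm{obs}(\hat w)$. ∎

**Lemma 3.3.** *From a live regular plan $g$ one can construct a finite-state strategy such that the observation of each of its fair runs dominates the observation of some fair play of $g$.*

*Proof.* We first describe the strategy as if words could be stored and sent. The token of level $i$ carries a *record* in $\Delta_{\le i}^*$, initially empty. It also carries the part of the record that follows the last push of level $i$. Only the holder proposes an action, namely the value of $g_i$ on the record. The record is updated as follows.

- An output or a push is appended when it is performed. The signal for a push carries a *segment*: the part of the record after the previous push of this level, including the new push.
- The holder appends every input and every segment that it receives. A process without the token stores inputs and segments in two separate buffers.
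- The signal for a pass $(p,q)$ carries the token. Then $q$ appends its buffered segments, the letter $(p,q)$, and its buffered inputs, in this order, and empties its buffers.

Words are only concatenated and given to the functions $g_i$. We can therefore replace them by their images in the product of the transition monoids of the automata for $g$. This makes the signals and the memory finite.

Let $w$ be a fair run, and let $R_i$ be the limit of the record of level $i$. We show by induction on $i$ that:

- $R_i$ is a fair play of the first $i$ levels;
- $R_i$ satisfies (L1) and (L2) for level $i$;
- for $i>1$, the projection of $R_i$ to $\Delta_{\le i-1}$ is $R_{i-1}$.

For $i>1$, property (L2) for level $i-1$ shows that the segments sent to $e_i$ concatenate to $R_{i-1}$. They are all appended unless the token eventually stays away from $e_i$. In that case, let $R$ be obtained from $R_i$ by interleaving the missing letters with the part that follows the last departure of the token from $e_i$. These letters involve none of the later holders. In all other cases let $R=R_i$.

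We check that $R$ is a play of the first $i$ levels. For earlier levels this is the induction hypothesis. Inputs of level $i$ are appended only when their process holds the token. After each update, the record ends with a letter involving the holder. So the action proposed by the holder is the proposal of level $i$ in the sense of Definition 3.1. The buffered segments inserted before a pass $(p,e_i)$ do not involve $p$, so they do not change this proposal.

The play $R$ is fair. Earlier levels act infinitely often by (L2). If level $i$ acts finitely often, its token eventually stays at one process. Since $w$ is fair for this process, the level proposes nothing at arbitrarily late points.

Complete $R$ to a fair play. As $g$ is live, level $i$ satisfies (L1) and (L2). In particular the token does not stay away from $e_i$, so $R=R_i$. This ends the induction.

By (L1) all buffered inputs are eventually appended. Hence the fair play $R_m$ has the same events as $w$. The events involving a given process occur in the same order in both, with one exception: an input received without the token is postponed in $R_m$ until just after the next pass to its process. It is never moved past an output of this process. So the external events of each process are in the same order in both words.

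Finally, let $x<y$ in $R_m$, where $y$ is an output. Take a chain from $x$ to $y$ in which consecutive events involve a common process. Inputs other than $x$ can be dropped from the chain, because they involve only one process. Inputs have only been postponed, so the remaining chain is also increasing in $w$. Thus $\mathrm{obs}(w)$ dominates $\mathrm{obs}(R_m)$. ∎

### 3.3. Patterns and behaviors

Now let $G$ be the disjoint union of pipelines $G_1,\dots,G_r$, and let $\varphi$ be acceptable. The fair runs of a strategy for $G$ are the shuffles of fair runs in the $G_k$. Their observations are disjoint unions $t_1\sqcup\dots\sqcup t_r$.

Call a tuple of live plans, one for each pipeline, *winning* if $t_1\sqcup\dots\sqcup t_r$ satisfies $\varphi$ whenever each $t_k$ is the observation of a fair play in $G_k$. Since $\varphi$ is acceptable, Lemma 3.2 turns a winning strategy into a winning tuple. Lemma 3.3 turns a winning tuple of regular plans into a finite-state winning strategy.

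We use the composition theorem for MSO on disjoint unions (see [Mak04]). It states that one can compute a finite set $J$ and sentences $\psi_{k,j}$ such that $t_1\sqcup\dots\sqcup t_r\models\varphi$ if and only if there is $j\in J$ with $t_k\models\psi_{k,j}$ for all $k$.

**Definition 3.4** (Patterns). The *pattern* of a play $w$ in $G_k$ is the set $\{j\in J:\mathrm{obs}(w)\models\psi_{k,j}\}$. The *behavior* of a plan is the set of patterns of its fair plays.

The composition theorem immediately gives the following characterization.

**Lemma 3.5.** *A tuple of live plans is not winning if and only if one can choose a pattern from the behavior of each plan so that the chosen patterns have empty intersection.*

It remains to check a guessed behavior within one pipeline. The sentences $\psi_{k,j}$ need not be acceptable, which is why we do this for plans and not for strategies.

**Lemma 3.6.** *Given a pipeline and a set $B$ of patterns, one can decide whether some live plan has its behavior included in $B$. If so, one can compute a regular such plan.*

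*Proof.* Put $A_i=\Delta_{\le i}$ for $i\le m$. Let $A_{m+1}$ be $\Delta$ with an additional idle letter, used to pad finite plays, and let $g_{m+1}$ be a constant function on $A_{m+1}^*$. Given $g_1,\dots,g_i$, let $T_i$ be the tree with nodes $A_i^*$ in which a node $u$ is labeled by the values of $g_1,\dots,g_i$ on the respective projections of $u$.

A finite automaton reading a branch of $T_{m+1}$ can maintain the holders and the proposals of all levels. The causal order of a word is MSO-definable in the word. Hence there is an MSO sentence $\chi_{m+1}$ stating about $T_{m+1}$ that the labels form a plan, and that every branch which is a fair play satisfies (L1) and (L2) and has its pattern in $B$.

We construct, by downward induction, sentences $\chi_i$ such that $T_i\models\chi_i$ if and only if $g_1,\dots,g_i$ can be extended to a solution. First quantify existentially over the labels of $g_{i+1}$ in $\chi_{i+1}$. The result is a sentence about the tree $T_{i+1}$ without these labels. This tree is the unfolding of the graph obtained from $T_i$ by adding, at every node, a loop for each letter of $A_{i+1}\setminus A_i$.

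By [CW98], for every MSO sentence one can compute another one that holds in a rooted graph exactly when the first holds in its unfolding. The added loops are definable in $T_i$, so we obtain $\chi_i$.

By Rabin's theorem [Rab69, Rab72], satisfiability of MSO on the labeled full tree is decidable, and a regular model can be computed when a model exists. Apply this to $\chi_1$ to decide the problem and obtain a regular $g_1$. If regular $g_1,\dots,g_i$ satisfy $\chi_i$, their labels are definable in the tree $A_{i+1}^*$. So Rabin's theorem applied to $\chi_{i+1}$ gives a regular $g_{i+1}$. ∎

**Proof of Theorem 2.7.** The algorithm tries all tuples $(B_1,\dots,B_r)$ of sets of patterns. It accepts a tuple if every choice of one pattern from each $B_k$ has nonempty intersection, and if the test of Lemma 3.6 succeeds for each $G_k$ and $B_k$.

If there is a winning strategy, then there is a winning tuple of plans, and its behaviors are accepted by Lemma 3.5. Conversely, an accepted tuple provides regular live plans by Lemma 3.6. They are winning by Lemma 3.5, and Lemma 3.3 gives a finite-state winning strategy. ∎

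## 4. Undecidability in the presence of forks

We reduce from the domino problem. An instance is a finite nonempty set $D$ of tiles with relations $H,V\subseteq D^2$. A pair $(d,d')$ *fits* a vector $\delta\in\mathbb Z^2$ if:

- $d=d'$, when $\delta=(0,0)$;
- $(d,d')\in H$, when $\delta=(1,0)$;
- $(d,d')\in V$, when $\delta=(0,1)$.

Every pair fits all other vectors. A *tiling* of a subset of $\mathbb Z^2$ is a map $\tau$ to $D$ such that $(\tau(x),\tau(y))$ always fits $y-x$. It is undecidable whether $\mathbb Z^2$ has a tiling [Ber66]. By compactness, it has one if and only if arbitrarily large squares do.

As in the lower bound for nested locks in [GMMW25], two processes will each receive coordinates and answer with a tile. Suppose that their answers $a(x)$ and $b(y)$ fit $y-x$ for all $x,y$ in a square. Taking $x=y$ gives $a=b$, so $a$ is a tiling of the square.

### 4.1. Splits

Here the coordinates are chosen by the scheduler. They are the times at which a process makes two outputs, measured by a common clock.

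**Proposition 4.1.** *The fair synthesis problem is undecidable for every graph with a split, even without inputs.*

*Proof.* Let a component $Z$ have edges to unrelated processes $p$ and $q$. Neither of them lies in $Z$. Choose $z\in Z$ and give it a single output, the *tick*. The outputs of $p$ are two *marks* $m_1,m_2$ and the tiles. Process $q$ has primed copies of these. There are no other external letters.

Let $t_i$ be the $i$-th tick. Call $i$ a *position* of an event $x$ if $t_i<x<t_{i+2}$. The specification requires that:

1. there are infinitely many ticks;
2. the outputs of $p$ are exactly $m_1m_2d$, and those of $q$ are exactly $m_1'm_2'd'$, for some tiles $d,d'$;
3. the marks $m_1,m_2,m_1',m_2'$ have positions $i_1,i_2,i_1',i_2'$ such that $(d,d')$ fits $(i_1'-i_1,\,i_2'-i_2)$.

Condition 3 only needs to know whether each difference is $0$, $1$ or something else. So the specification is a positive sentence.

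Suppose that $\tau$ tiles the plane. The processes of $Z$ send a signal repeatedly around a closed walk that starts at $z$ and passes through the sources of the edges to $p$ and $q$. Each traversal begins with a tick, and includes one signal to $p$ and one to $q$. So the $i$-th signal to $p$ lies causally between $t_i$ and $t_{i+1}$.

Process $p$ waits for its first signal and then outputs its two marks. If it had received $i_1$ and $i_2$ signals when these outputs occurred, it then outputs $\tau(i_1,i_2)$. A mark made between signals $i$ and $i+1$ has position $i$. Process $q$ does the same, so this strategy wins.

Conversely, fix a winning strategy. Let $X$ and $Y$ be the components of $p$ and $q$. Let $U$ be the set of processes outside $X\cup Y$ from which $p$ or $q$ is reachable. Since $p$ and $q$ are unrelated, the sets $U$, $U\cup X$ and $U\cup Y$ are closed. Moreover $Z\subseteq U$.

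Fix a fair $U$-run $\alpha$. It has infinitely many ticks, since it can be completed. Call the place just before $t_k$ *slot $k$*. A *schedule* for $X$ inserts into each slot a finite sequence of turns of processes of $X$. An *extension* of a finite schedule adds turns in later slots only. A finite schedule is *ready from $N$* if it uses only slots before $N$, and $p$ proposes an output in every slot from $N$ on.

*Claim.* Every finite schedule in which $p$ has made fewer than two outputs has an extension that adds no output of $p$ and is ready from some $N$.

Suppose not. Then every extension that adds no output of $p$ has a later slot in which $p$ proposes a signal or nothing. In this slot, give a turn to $p$ and then to the other processes of $X$. This adds no output of $p$. Repeating the step gives a fair $(U\cup X)$-run in which $p$ makes fewer than two outputs. Its completion violates condition 2, which proves the claim.

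Apply the claim to the empty schedule, obtaining a threshold $N$. For each $k\ge N$, let $p$ make its first output in slot $k$, and apply the claim again, obtaining a threshold $N_k$. For each $l\ge N_k$, let $p$ make its second output in slot $l$, and give turns to all of $X$ in every later slot. This defines a fair $(U\cup X)$-run. By condition 2, the outputs of $p$ in this run are $m_1$, $m_2$ and some tile $a(k,l)$. Define $b(k,l)$ in the same way for $Y$ and $q$.

Given $n$, choose an interval $I$ of $n$ slots beyond the first thresholds of both processes. Then choose an interval $I'$ of $n$ slots beyond their second thresholds for all $k\in I$. Both $a$ and $b$ are defined on $I\times I'$.

Take $(k,l)$ and $(k',l')$ in $I\times I'$. Insert into $\alpha$ both the schedule of $X$ for $(k,l)$ and the schedule of $Y$ for $(k',l')$. They do not affect each other. Complete the result to a fair run.

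In this run, $m_1$ occurs after $t_{k-1}$ and before $t_k$. No letter between $m_1$ and $t_k$ involves $p$, so $m_1$ does not causally precede $t_k$. Hence the only possible position of $m_1$ is $k-1$. The same argument applies to the other three marks. By condition 3, the pair $(a(k,l),b(k',l'))$ fits $(k'-k,\,l'-l)$. So $a$ tiles $I\times I'$. As $n$ is arbitrary, the plane has a tiling. ∎

**Remark 4.2.** The specification belongs to AlocTL [GS13]. This logic has the usual temporal operators along a process, and two operators across processes that may only be used positively. One, written $\mathsf F$ here, moves forward to an output of another process. The other, written $\mathsf P$, moves backward from an output.

Let $\mathsf X$ and $\Diamond$ mean "next" and "now or later" on $z$. Then $i$ is a position of a mark $m$ exactly when $t_i$ satisfies $\pi_m=\mathsf F m\wedge\mathsf{XXP}m$. The three cases for the difference of two positions are expressed by asking that some tick satisfies, respectively,

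$$\pi_m\wedge\pi_{m'},\qquad \pi_m\wedge\mathsf X\pi_{m'},\qquad (\pi_m\wedge\mathsf{XX}\Diamond\pi_{m'})\vee(\pi_{m'}\wedge\mathsf X\Diamond\pi_m).$$

Condition 3 is a positive Boolean combination of these statements and of the values of the two tiles.

### 4.2. Joins

In a join there may be no common clock. The common receiver plays the role of a shared lock: without doing anything, it orders the events of the two senders.

**Proposition 4.3.** *The fair synthesis problem is undecidable for every graph with a join.*

*Proof.* Let the unrelated processes $p$ and $q$ have edges to $z$. Let $U_p$ and $U_q$ be the sets of processes from which $p$ and $q$, respectively, are reachable. Both sets are closed.

Suppose that they intersect. Choose a component $Z\subseteq U_p\cap U_q$ from which no other such component is reachable. Paths from $Z$ to $p$ and to $q$ leave $Z$ by edges to some $p'$ and $q'$. If one of these two processes were reachable from the other, then one of them would lie in $U_p\cap U_q$, contrary to the choice of $Z$. So there is a split, and Proposition 4.1 applies. We may thus assume that $U_p$ and $U_q$ are disjoint.

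Each of $p$ and $q$ has one input letter, and its outputs are the tiles. There are no other external letters. Write $a_1,a_2,\dots$ for the output events of $p$, and $b_1,b_2,\dots$ for those of $q$. By convention, $a_0$ and $b_0$ precede everything. An output is *marked* if the preceding external event of its process is an input.

The specification requires that both processes output infinitely often. If moreover both have at least two marked outputs, let the first two be $a_i,a_j$ and $b_{i'},b_{j'}$. Then one of the following must hold:

- **(a)** there are $n,k\ge0$ with $a_n<b_{k+2}$, $b_k<a_{n+2}$ and $n-k\equiv\pm3\pmod{12}$;
- **(b)** $a_{i+2}<b_{i'}$ or $b_{i'+2}<a_i$, or the same with $j,j'$ in place of $i,i'$;
- **(c)** the tiles of $a_j$ and $b_{j'}$ fit the vector in $\{-5,\dots,6\}^2$ that is congruent to $(i'-i,\,j'-j)$ modulo $12$.

This is a positive sentence, since MSO can count modulo $12$ along a process.

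Suppose that $\tau$ tiles the plane. Process $p$ alternates outputs with signals to $z$. At its second marked output $a_j$ it outputs $\tau(i,j)$, and at all other outputs a fixed tile. Process $q$ does the same, and the others do nothing.

Call $(n,k)$ *visited* if at some moment $z$ has received exactly $n$ signals from $p$ and $k$ from $q$. All signals involve $z$. So for a visited pair, signal $n$ of $p$ precedes signal $k+1$ of $q$, which gives $a_n<b_{k+2}$. Symmetrically, $b_k<a_{n+2}$.

If some visited pair has $|n-k|\ge3$, then some visited pair has $|n-k|=3$, and (a) holds. Assume then that $|n-k|\le2$ for all visited pairs. If $i'\ge i+6$, take a visited pair with $n=i+2$. Then $k\le i+4$, so $a_{i+2}<b_{k+2}\le b_{i'}$ and (b) holds. The cases $i\ge i'+6$ and $|j-j'|\ge6$ are symmetric. In the remaining case both differences have absolute value at most $5$, and (c) holds because $\tau$ is a tiling. So the strategy wins.

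Conversely, fix a winning strategy. For $2\le i<j$, build a fair $U_p$-run by giving turns in cyclic order, and inserting an input right after $a_{i-1}$ and right after $a_{j-1}$. The outputs of $p$ never stop, since the run can be completed. Let $a(i,j)$ be the tile of $a_j$. Define $b(i',j')$ in the same way from a $U_q$-run.

As $U_p$ and $U_q$ are closed and disjoint, we can shuffle these two runs so that the outputs occur in the order $a_1b_1a_2b_2\cdots$. Complete the shuffle to a fair run. In this run, $a_n<b_k$ implies $n\le k$, and $b_k<a_n$ implies $k<n$. So (a) fails.

If $(i'-i,\,j'-j)$ is $(0,0)$, $(1,0)$ or $(0,1)$, then (b) fails too. Hence $(a(i,j),b(i',j'))$ fits this vector. The region $2\le i<j$ contains arbitrarily large squares, so the plane has a tiling. ∎

Theorem 2.6 follows from Propositions 4.1 and 4.3 and Remark 4.2.

**Remark 4.4.** In the winning strategies above, a process changes a pending proposal only finitely often. In the runs used for the converse directions, every process gets turns arbitrarily late. So both reductions remain correct if weak fairness is imposed separately on any classes of actions of each process.

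## 5. Undecidability without forks

Consider four processes $r,s,p,q$, with an edge from each to all later ones. The proof for splits no longer works, because $p$ can tell $q$ about its first mark before they make their second ones. We therefore use two clocks, so that a single output has two coordinates.

**Proof of Theorem 2.9.** There are no inputs. Processes $r$ and $s$ output ticks, written $r_1,r_2,\dots$ and $s_1,s_2,\dots$. An output of $p$ or $q$ consists of a pair of residues modulo $3$ and a *patch*, which is a tiling of $\{0,1,2\}^2$.

A *position* of such an output $x$ is a pair $(i,j)$ with the declared residues such that $r_i<x<r_{i+2}$ and $s_j<x<s_{j+2}$. The *placed patch* is the patch translated by $(i,j)$. The specification requires that all four processes output infinitely often, and that any output of $p$ and any output of $q$ have positions at which their placed patches agree on their overlap. This is a positive sentence.

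Suppose that $\tau$ tiles the plane. Each clock repeatedly ticks, signals $p$, and signals $q$. After receiving $i\ge1$ signals from $r$ and $j\ge1$ signals from $s$, each of $p$ and $q$ proposes the residues of $(i,j)$ together with the patch of $\tau$ at $(i,j)$. Such an output has position $(i,j)$, so this strategy wins.

Conversely, fix a winning strategy. A *clock extension* of a finite run appends finitely many actions of $r$ and $s$. A finite run is *ready for $p$* if $p$ proposes an output after each of its clock extensions, and likewise for $q$.

Every finite run extends, without actions of $q$, to a run ready for $p$. Otherwise we could repeat the following step forever: take a clock extension after which $p$ proposes no output, and give turns to $p,r,s$ in this order. Inserting turns of $q$ would give a fair run in which $p$ outputs finitely often.

Next, some finite run $u$ is ready for both. Otherwise we could repeat the following step forever: extend to a run ready for $p$ without actions of $q$, take a clock extension after which $q$ proposes no output, and give turns to $q,p,r,s$ in this order. The only actions of $q$ are outputs, so we would get a fair run in which $q$ never acts.

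Continue $u$ by an infinite word $\alpha$ obtained by giving turns to $r$ and $s$ alternately. Both tick infinitely often in $\alpha$, since inserting turns of $p$ and $q$ gives a fair run. Let $w(c,d)$ be $u$ followed by the subword of $\alpha$ consisting of the first $c$ actions of $r$ and the first $d$ actions of $s$. This is a run provided that $c$ is at least the number of actions of $r$ that precede the $d$-th action of $s$ in $\alpha$. Let $k(c)$ and $l(d)$ be the numbers of ticks of $r$ and $s$ in $w(c,d)$.

Given $n$, choose an interval of values of $d$ on which $l$ takes $n$ values. Then choose a sufficiently late interval of values of $c$ on which $k$ takes $n$ values. We obtain a rectangle of pairs $(c,d)$ for which $w(c,d)$ is a run.

After $w(c,d)$ both $p$ and $q$ propose outputs. Perform them, and continue fairly. Their positions lie in $\{k(c)-1,k(c)\}\times\{l(d)-1,l(d)\}$, so they are determined by the declared residues. Both placed patches cover

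$$Q(c,d)=\{k(c),k(c)+1\}\times\{l(d),l(d)+1\},$$

and they agree there. Let $\theta_{c,d}$ be their common restriction to $Q(c,d)$.

Consider two neighboring pairs in the rectangle. Their runs differ by one action of a clock, which involves at most one of $p$ and $q$. So one of these two processes makes the same output in both runs. In each coordinate, the two positions of this output lie among three consecutive integers and have the same residue, so they are equal. The two maps $\theta$ are therefore restrictions of the same placed patch, and they agree on their overlap.

Since $k$ and $l$ are monotone, the pairs $(c,d)$ for which $Q(c,d)$ contains a given cell form a subrectangle. This set is connected, so all its members assign the same tile to the cell. Hence the maps $\theta_{c,d}$ combine into a single map. The functions $k$ and $l$ increase by at most one at each step, so any two adjacent cells of its domain lie in a common $Q(c,d)$. The map is thus a tiling, and its domain contains an $n\times n$ square. As $n$ is arbitrary, the plane has a tiling. ∎

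## 6. Conclusions

Free communication and acceptable specifications do not make distributed synthesis decidable. A signal creates order in both directions but carries information in only one, and a specification can exploit the difference. Decidability survives along pipelines, and independent pipelines can be combined through their behaviors. On reduced graphs there are no other decidable cases.

We do not have a classification of all graphs. Two features remain to be understood: shortcuts between components, and components with several entries. Theorem 2.9 shows that shortcuts can cause undecidability on their own. The smallest graph with a shortcut, the transitive tournament on three processes, is not covered by our results.

Our reduction for joins uses MSO, and we do not know whether joins are undecidable for AlocTL. Patterns that record the order of a few distinguished events, as they do for nested locks, may help here. Finally, we have proved Theorems 2.7 and 2.9 only for one fairness class per process, and we have not determined the complexity of the decidable cases for temporal specifications.
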